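\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\numberwithin{equation}{section}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Sg}{\mathfrak{S}_8}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[A binary quartic and 8 points on ${\bf P}^1$]
{A binary quartic, 8 points on ${\bf P}^1$ and automorphic forms on a domain of type $IV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kond\=o embedded the 5-dimensional ball quotient which parametrizes 8 ordered points on the
projective line by restricting 14 additive lifts from a 10-dimensional domain of type $IV$.
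We extend his theorem to the whole domain. Its ring of automorphic forms is the ring of joint
invariants of a binary quartic and 8 points. This ring is minimally generated by 257 forms,
which can be taken to be polynomials in meromorphic additive lifts. The holomorphic additive
lifts of all weights together do not embed the Satake-Baily-Borel compactification.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to determine all automorphic forms on the domain of type $IV$ which
underlies Kond\=o's model of the moduli space $P_1^8$ of 8 ordered points on the projective
line. By Deligne and Mostow \cite{DM}, $P_1^8$ is a compactified quotient of a 5-dimensional
ball $\calB$. Kond\=o \cite{Kon} placed $\calB$ in the 10-dimensional domain $\calD$ of the
lattice $N=U\oplus U(2)\oplus D_4\oplus D_4$. He constructed a 14-dimensional space of additive
lifts $F_\tau$ of weight 4 on $\calD$, and identified the resulting map from the ball quotient to
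$\PP^{13}$ with the embedding by cross ratios. (For theta constants in place of lifts, see
\cite{MT}.) Freitag and Salvati Manni \cite{FS} amended the statement, in which the $F_\tau$ must
replace their square roots, and proved that the $F_\tau$ generate the ring of automorphic forms
on $\calB$, with 14 quadratic relations. They showed that these relations already hold on $\calD$.
Thus in the ring $\calA$ of automorphic forms on $\calD$ for the discriminant kernel
$\tilde O(N)$, which has Krull dimension 11, the $F_\tau$ account for a subring of dimension 6.

We reach the rest of $\calD$ by adding a binary quartic $a$ to the 8 points
$\ell_1=0,\dots,\ell_8=0$. The periods of the $K3$ surfaces $y^2=x(x^2+ax+\ell_1\cdots\ell_8)$
identify $\calA$ with the ring of joint invariants of $a$ and the 8 points (Theorem \ref{iso}).
On all of $\calD$, the $F_\tau$ give the cross ratios of the points, and 28 meromorphic
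additive lifts of weight 2 give the quartic (Theorem \ref{cross}, Corollary \ref{inverse}).

Our main result is that $\calA$ is minimally generated by 257 forms. They embed the
Satake-Baily-Borel compactification $\Mbar$ of $\calD/\tilde O(N)$ in the weighted projective space
\begin{equation}\label{wps}
\PP(4^{15},6^{21},8^{21},10^{64},12^{57},14^{63},16^{8},18^{8})
\end{equation}
(Theorem \ref{main}). Kond\=o's model is the section of this one by a coordinate subspace
$\PP^{13}$. The dimension 256 of \eqref{wps} is also that of a Zariski tangent space of $\Mbar$.
One would like the embedding to be given by holomorphic additive lifts, as it is on the ball.
This is false, even when lifts of all weights are used (Theorem \ref{fail}). It is enough,
however, to allow poles along 28 Heegner divisors: the generators can be chosen to be 66
holomorphic lifts and 191 explicit polynomials in meromorphic lifts (Theorem \ref{lifts}).

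The surfaces above are those of van Geemen and Sarti \cite{GS}. Clingher, Malmendier and Williams
\cite{CMW1} expressed their coefficients by automorphic forms on subfamilies of Picard number
at least 13, and observed that $a=0$ is Kond\=o's family. In \cite{CMW2} they restrict the
free algebra of $U^{\oplus2}\oplus D_8$ to his ball. The model for Theorem \ref{iso} is the
corresponding result for the unimodular lattice of signature $(2,18)$ (Odaka and Oshima \cite{OO},
Nagano and Ueda \cite{NU}). Wang and Williams \cite{WW} found minimal generators of non-free
algebras for 26 lattices $U^{\oplus2}\oplus K$ with $K$ a root lattice. In our case $K$ is the
Nikulin lattice, which is not generated by roots.

Throughout, $U$ is the even unimodular lattice of signature $(1,1)$, root lattices are negative
definite, and $N^*$ is the dual of $N$. We write $V_r$ for the space of complex binary forms of
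degree $r$, and $[ij]=\det(\ell_i,\ell_j)$ for $\ell_i,\ell_j\in V_1$. The $SL_2$-invariant pairing
on $V_r$ is normalized by $\langle\ell_i^r,\ell_j^r\rangle=[ij]^r$. The irreducible representation
of the symmetric group $\Sg$ attached to a partition $\lambda$ is denoted by ${\bf S}^\lambda$.

\section{$K3$ surfaces attached to a quartic and 8 points}\label{k3}

\subsection{The ring of invariants}
Let $Z\subset V_1^{\otimes 8}$ be the cone of decomposable tensors
$\ell=\ell_1\otimes\dots\otimes\ell_8$. It is normal of dimension 9 and smooth away from $0$.
Its functions of degree $n$ are the polynomials which are homogeneous of degree $n$ in each
$\ell_i$. Put
$$Y=V_4\times Z,\qquad R=\CC[Y]^{SL_2}=\bigoplus_{m,n\ge0}R_{m,n},$$
where $m$ is the degree in $a\in V_4$ and $n$ the degree in $\ell$. We give $R_{m,n}$ the
{\it weight} $2m+4n$. The subring $R_{0,*}$ is the homogeneous coordinate ring of $P_1^8$.

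\subsection{The surfaces}
For $p=(a,\ell)\in Y$ put $b=\ell_1\cdots\ell_8$, and consider the Weierstrass surface over
$\PP^1$ and the 2-form
\begin{equation}\label{weier}
y^2=x\bigl(x^2+a(t_0,t_1)x+b(t_0,t_1)\bigr),\qquad
\omega_p=(t_0dt_1-t_1dt_0)\wedge dx/y .
\end{equation}
Let $Y^1$ be the open set where $b(a^2-4b)\neq0$ and no point of $\PP^1$ has both
$\ord a\ge2$ and $\ord b\ge4$. These conditions say that \eqref{weier} is a minimal Weierstrass
equation. So for $p\in Y^1$ the singularities are rational double points, the minimal resolution
$X_p$ is a $K3$ surface, and $\omega_p$ is a nowhere vanishing holomorphic 2-form on it. The
excluded loci have dimensions $5$, $5$ and $9$, so $Y\setminus Y^1$ has codimension 5.
Let $F$ be the class of a fiber, $S_0$ the zero section, and $S_1$ the section $x=y=0$ of order 2.

Let $Y^0\subset Y^1$ be the open set where each of $b$ and $a^2-4b$ has 8 simple roots. For
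$p\in Y^0$ the singularities of \eqref{weier} are the 8 nodes $x=y=\ell_i=0$. We call their
exceptional curves $E_i$ and put $\theta=(E_1+\dots+E_8)/2$. Then
\begin{equation}\label{S1}
S_1=S_0+2F-\theta
\end{equation}
by the Hodge index theorem, since the difference is isotropic and orthogonal to $F$ and $S_0$.

Kond\=o's surface is $w^2=s(s^2b_1+b_2)$ with $b_1=\ell_1\cdots\ell_4$ and $b_2=\ell_5\cdots\ell_8$.
The substitution $x=b_1s$, $y=b_1w$ turns it into \eqref{weier} with $a=0$.

\subsection{Markings}
Let $K$ be the lattice generated by the $E_i$ and $\theta$. Its only $(-2)$-vectors are the
$\pm E_i$. Put $M=U\oplus K$, where $U$ is spanned by $F$ and $S_0$. We use the following facts
from \cite[\S\S2, 4, 7]{Kon}. The lattice $M$ is primitive in the $K3$ lattice $L$, with orthogonal
complement $N$. The group $G=\tilde O(N)$ of isometries acting trivially on $N^*/N\cong K^*/K$
satisfies $O(N)/G\cong\Sg$, where $\Sg$ permutes the $E_i$. The orbits of $\Sg$ on $N^*/N$ are $0$,
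the 28 non-isotropic classes $\alpha_{ij}=(E_i+E_j)/2$, and 35 isotropic classes indexed by the
partitions of $\{1,\dots,8\}$ into two sets of four.

A {\it marking} of $X_p$, $p\in Y^0$, is an isometry $H^2(X_p,\ZZ)\to L$ which is the identity on $M$.
Markings exist because $Y^0$ is connected and contains Kond\=o's surfaces. They are unique up to $G$.

\subsection{}
Let $X$ be any elliptic $K3$ surface with a zero section. Let $\Lambda$ be the orthogonal complement
of the fiber and the section in the Picard lattice. The components of fibers which miss the section
are simple roots for the system of $(-2)$-vectors of $\Lambda$. If $\Lambda_0$ is their span, then
$\Lambda/\Lambda_0$ is the Mordell-Weil group (see \cite{SS}). Let $W$ be the Weyl group of $\Lambda_0$.

\subsection{Lemma}\label{frame}
{\it If $j:K\to\Lambda$ is a primitive embedding, then $j(\theta)$ has order $2$ in
$\Lambda/\Lambda_0$. This class determines the sublattice $j(K)$ up to $W$.}

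\begin{proof}
Choose a general $h\in\Lambda\otimes{\bf R}$ orthogonal to $j(K)$. By primitivity the only roots
orthogonal to $h$ are the $\pm j(E_i)$. For small $\varepsilon>0$, the least positive value of
$h-\varepsilon j(\theta)$ on roots is taken at the $j(E_i)$. Hence these are simple roots for some
chamber. The group $W$ acts trivially on $\Lambda/\Lambda_0$, and after applying it we may assume
that the $j(E_i)$ belong to the given basis of $\Lambda_0$. Half the sum of a non-empty subset of a
basis has order 2 modulo $\Lambda_0$, and its class determines the subset.
\end{proof}

\section{A uniformization by the domain of type $IV$}

\subsection{The period domain}
Put
$$\Omega=\{\omega\in N\otimes\CC:\ \omega\cdot\omega=0,\ \omega\cdot\bar\omega>0\},
\qquad \calD=\Omega/\CC^* .$$
The group $G$ interchanges the two components of $\Omega$. Let $\calA_w$ be the space of
$G$-invariant holomorphic functions on $\Omega$ which are homogeneous of degree $-w$, and let
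$\calA=\bigoplus\calA_w$. By \cite{BB}, $\calA$ is a finitely generated normal domain and
$\Mbar=\Proj\calA$. Moreover $\Omega/G$ is a Zariski open subset of the 11-dimensional variety
$\Spec\calA$, with complement of dimension 2.

The image of $\omega_p$ under a marking defines a holomorphic map $\Pi:Y^0\to\Omega/G$. It is
$SL_2$-invariant and $\Sg$-equivariant. The substitution $(x,y)\to(\lambda^2x,\lambda^3y)$ shows that
\begin{equation}\label{scale}
\Pi(\lambda^2a,\lambda^4\ell)=\lambda^{-1}\Pi(a,\ell).
\end{equation}

\subsection{Lemma}\label{inj}
{\it Each non-empty fiber of $\Pi:Y^0\to\Omega/G$ is one $SL_2$-orbit.}

\begin{proof}
If $\Pi(p)=\Pi(p')$, there is an isometry between the cohomology lattices of $X_p$ and $X_{p'}$ which
respects $F$, $S_0$, the $E_i$ and the 2-forms. The class $3S_0-2\theta$ is positive on every
component of every fiber, so $dF+3S_0-2\theta$ is ample on both surfaces for $d\gg0$. By the Torelli
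theorem \cite[Chap.~7]{Hu} the isometry comes from an isomorphism. After moving $p'$ by $SL_2$, this
is the identity on the base, and so has the form $(x,y)\to(\lambda^2x+r,\lambda^3y)$ with
$\lambda\in\CC^*$ and $r\in V_4$. It respects $S_1$ by \eqref{S1}, so $r=0$. It respects the 2-forms,
so $\lambda=1$. Hence $a=a'$ and $b=b'$, with the roots in the same order. This means $p=p'$.
\end{proof}

\subsection{Lemma}\label{surj}
{\it The map $\Pi$ extends to a morphism $Y\to\Spec\calA$, and $\Pi(Y^1)=\Omega/G$.}

\begin{proof}
Let $p\in Y^1$. Near $p$, the family \eqref{weier} has a simultaneous resolution after a finite
surjective base change \cite{Ar}. We may assume that the new base $B$ is normal and contractible.
The part $B^0$ of $B$ over $Y^0$ is connected. So a marking at one point of $B^0$ gives a
trivialization of the cohomology over $B$ which is a marking at every point of $B^0$. We call its
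value at a point over $p$ a {\it limit marking} of $X_p$. The periods give a holomorphic map
$B\to\Omega$.

It follows that $f\circ\Pi$ is bounded near $p$ for every $f\in\calA_w$. Thus $f\circ\Pi$ extends
holomorphically to $Y^1$, and then to $Y$ by normality. By \eqref{scale} it is homogeneous of weight
$w$, and so it is a polynomial. This gives the morphism. By continuity, $\Pi(p)$ is the image of
$\omega_p$ under a limit marking, and lies in $\Omega/G$.

A limit marking gives a primitive embedding $j':K\to\Lambda$ for $X_p$. Along a disc in $B$ the
curve $S_1$ specializes to $S_1$ plus exceptional curves. By \eqref{S1}, $j'(\theta)$ therefore
represents $S_1$ in the Mordell-Weil group.

Now let $\omega\in\Omega$. By the surjectivity of the period map \cite[Chap.~7]{Hu} there is a $K3$
surface $X$ with $H^2(X,\ZZ)\cong L$ on which $\omega$ is a holomorphic 2-form. Its Picard lattice
contains $M$. As usual, after changing the identification by a sign and by reflections in
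$(-2)$-curves, $U$ is spanned by the fiber and a section of an elliptic fibration. We obtain a
primitive embedding $j:K\to\Lambda$. By Lemma \ref{frame}, $j(\theta)$ is a section of order 2.
Placing it at $x=y=0$ and rescaling, we get $(X,\omega)=(X_p,\omega_p)$ for some $p\in Y^1$.
By the same lemma $j(K)$ and $j'(K)$ are conjugate under $W$, which fixes $U$ and $\omega$. So
$\omega$ and $\Pi(p)$ are equivalent under $O(N)$. Since $O(N)/G=\Sg$, a reordering of the $\ell_i$
makes them equivalent under $G$.
\end{proof}

\subsection{Theorem}\label{iso}
{\it The map $\Pi^*:\calA\to R$ is an $\Sg$-equivariant isomorphism which preserves weights.}

\begin{proof}
Only the surjectivity remains to be shown. By Lemma \ref{inj}, any $f\in R$ is constant on the fibers
of the dominant morphism $Y^0\to\Spec\calA$. Hence $f=g\circ\Pi$ for a rational function $g$. Suppose
that $g$ has a pole along a prime divisor. At a general point of the divisor, $1/g$ is regular and
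vanishes. This point lies in $\Omega/G$, so it equals $\Pi(p)$ for some $p$. The identity
$f\cdot(1/g)\circ\Pi=1$ then fails at $p$. Thus $g$ has no poles, and $g\in\calA$ by normality.
\end{proof}

\noindent
From now on we identify $\calA$ with $R$.

\section{Additive lifts and cross ratios}

\subsection{}\label{borch}
The Weil representation $\rho$ on $\CC[N^*/N]$ factors through $SL_2(\ZZ/2\ZZ)$. It contains the
trivial, the sign and the 2-dimensional representation with multiplicities $15$, $7$ and $21$
\cite[\S5]{Kon}. Let $w\ge2$ be even. Borcherds \cite[Theorems 6.2 and 14.3]{Bor} attaches to each
weakly holomorphic modular form $\sum c_\alpha(r)q^re_\alpha$ of weight $w-4$ and type $\rho$ a
meromorphic automorphic form of weight $w$ for $G$, its {\it additive lift}. The lift is linear and
$\Sg$-equivariant. Up to a non-zero constant depending only on $w$, its singular part near
$\omega_0$ is
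\begin{equation}\label{sing}
\sum_{0\ne\lambda\in N^*,\ \lambda\cdot\omega_0=0}c_\lambda(\lambda^2/2)\,(\lambda\cdot\omega)^{-w}.
\end{equation}
In this paper ``lift'' always refers to this construction for the lattice $N$.

\subsection{Heegner divisors}\label{heegner}
Let $\calD_{ij}$ be the union of the hyperplanes $\lambda^\perp$ with $\lambda\in\alpha_{ij}+N$ and
$\lambda^2=-1$. A {\it tableau} $\tau$ is a partition of $\{1,\dots,8\}$ into four pairs. Put
$\mu_\tau=\prod_{ij\in\tau}[ij]$, with $i<j$ in each pair. By \cite[\S\S5--7]{Kon} there are lifts
$F_\tau\in\calA_4$ with divisor $\sum_{ij\in\tau}\calD_{ij}$. They are permuted by $\Sg$ up to sign,
and the four transpositions of $\tau$ act on $F_\tau$ by $-1$.

For $w=2,4$ put $\varphi=16\,\vartheta_3^{2w-4}/\vartheta_2^4$, in terms of Jacobi's theta constants.
This is a form of weight $w-4$ for $\Gamma(2)$ whose only pole is $q^{-1/2}$ at the cusp $\infty$. So
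$$\frac12\sum_{g\in SL_2(\ZZ/2\ZZ)}(\varphi|g)\,\rho(g)^{-1}e_{\alpha_{ij}}$$
is of type $\rho$ and has principal part $q^{-1/2}e_{\alpha_{ij}}$. We denote its lift by $P_{ij}$ if
$w=2$ and by $P^{(4)}_{ij}$ if $w=4$. By \eqref{sing} the polar divisor is $w\calD_{ij}$.

\subsection{Theorem}\label{cross}
{\it After multiplication of $F_\tau$ and $P_{ij}$ by non-zero constants,}
\begin{equation}\label{formulas}
F_\tau=\mu_\tau,\qquad P_{ij}=\langle a,\ell_i^2\ell_j^2\rangle/[ij]^2 .
\end{equation}

\begin{proof}
We have $\calA_4=R_{2,0}\oplus R_{0,1}$, and $\Sg$ fixes $R_{2,0}$. So an element which changes sign
under the transpositions of $\tau$ lies in $R_{0,1}$. It is divisible by $[ij]$ for each $ij\in\tau$,
and hence it is a constant multiple of $\mu_\tau$.

If $ij\in\tau$, then $F_\tau^2P_{ij}$ is holomorphic, and so lies in
$\calA_{10}=R_{1,2}\oplus R_{3,1}\oplus R_{5,0}$. The greatest common divisor of these $\mu_\tau$ is
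$[ij]$. Therefore $[ij]^2P_{ij}$ is a polynomial in $a,\ell_1,\dots,\ell_8$. Its three components have
degrees $0,-1,-2$ in $\ell_k$ for $k\ne i,j$, so only the first can be non-zero. That component is an
invariant trilinear form in $a,\ell_i^2,\ell_j^2$. Such a form is unique up to a constant, because
$V_4$ occurs once in $V_2\otimes V_2$.
\end{proof}

\noindent
By equivariance the constants are, up to sign, independent of $\tau$ and of $ij$. We normalize so that
\eqref{formulas} holds. Recall Kempe's theorem that the $\mu_\tau$ generate $R_{0,*}$; it is the case
$k=0$ of Lemma \ref{balanced} below.

\subsection{Corollary}\label{inverse}
{\it Outside the $\calD_{ij}$, the inverse of the period map is given by $\mu_\tau(\ell)=F_\tau$ and
$$a=\sum_{i=1}^5a_i\prod_{j\le5,\ j\ne i}\frac{\ell_j}{[ji]},\qquad
a_i=\sum\frac{[ij]^2[ik][il]}{[jk][jl]}\,P_{ij},$$
where the last sum runs over the cyclic permutations of any three distinct indices $j,k,l\ne i$.
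Every element of $R_{m,n}$ is a polynomial in the $P_{ij}$ whose coefficients are homogeneous Laurent
polynomials of degree $n$ in the $F_\tau$.}

\begin{proof}
Pairing with $\ell_k\ell_l$, $\ell_l\ell_j$ and $\ell_j\ell_k$ shows that
$\ell_i^2=\sum\frac{[ik][il]}{[jk][jl]}\ell_j^2$. Hence $a_i=\langle a,\ell_i^4\rangle$, which is the
value of $a$ at the zero of $\ell_i$. The formula for $a$ is Lagrange interpolation. Substitute it in
an element of $R_{m,n}$. The coefficient of each monomial in the $P_{ij}$ is then an invariant rational
function of degree $n$ in every $\ell_i$, whose denominator is a product of brackets. Multiplied by a
power of $\prod_\tau\mu_\tau$, it lies in $R_{0,*}$.
\end{proof}

\section{Covariants of 8 points}

\subsection{Graphs}
Let $C_{n,k}$ be the space of covariants of $\ell_1,\dots,\ell_8$ which have degree $n$ in each
$\ell_i$ and values in $V_{2k}$. Its dimension $c(n,k)$ is the coefficient of $s^{4n-k}$ in
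$(1-s)(1+s+\dots+s^n)^8$. Thus $c(1,k)=14,28,20,7,1$ for $k=0,\dots,4$, and $c(2,6)=28$.

By the first fundamental theorem \cite{We}, $C_{n,k}$ is spanned by the products
$\prod_{ij\in\Gamma}[ij]\prod_i\ell_i^{\,n-v_i(\Gamma)}$. Here $\Gamma$ is a graph on $\{1,\dots,8\}$
with $4n-k$ edges and with valences $v_i(\Gamma)\le n$. Multiple edges are allowed, but loops are not.
Write $\ell_i=t-x_i$, $z_i=1/\ell_i$ and $(ij)=z_i-z_j$. Then the product equals
$b^n\prod_{ij\in\Gamma}(ij)$. We omit the factor $b^n$ and identify $\Gamma$, up to sign, with the
polynomial $\prod_{ij\in\Gamma}(ij)$. This is compatible with multiplication. A {\it matching} is a
graph with valences at most 1. It is {\it perfect} if it has four edges.

The next lemma adapts the proof of Kempe's theorem by Howard, Millson, Snowden and Vakil \cite{HMSV}.

\subsection{Lemma}\label{balanced}
{\it If $k=k_1+\dots+k_n$ with $0\le k_i\le4$ and $|k_i-k_j|\le1$ for all $i,j$, then
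$C_{n,k}=C_{1,k_1}\cdots C_{1,k_n}$.}

\begin{proof}
Divide the vertices into the sides $\{1,2,3,4\}$ and $\{5,6,7,8\}$. If each side contains an edge, use
$(ii')(jj')=(ij)(i'j')-(ij')(i'j)$. If only one side contains an edge $ii'$, the valences on the other
side have a smaller sum. So some vertex $j$ there has valence less than $n$, and we use
$(ii')=(ij)-(i'j)$. Repeating this, we see that bipartite graphs span $C_{n,k}$.

By K\"onig's edge coloring theorem such a graph is a product of $n$ matchings. Suppose that two of them
differ in size by at least 2. Then one component of their union is a path containing one more edge of
the larger than of the smaller, and we exchange the edges along it. After finitely many exchanges the
sizes are the numbers $4-k_i$.
\end{proof}

\subsection{Jacobians}
Let $\{\ ,\ \}$ denote the Jacobian of two binary forms of the same degree, normalized to be their
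Wronskian in $t$. The logarithmic derivative of $b^n\Gamma$ is $\sum(n-v_i(\Gamma))z_i$. So for graphs
$f\in C_{1,2}$ and $g\in C_{n-1,2}$ we have
\begin{equation}\label{jac}
\{f,g\}=fg\sum_i\bigl(v_i(g)-v_i(f)+2-n\bigr)z_i\ \in C_{n,3}.
\end{equation}
We define subspaces $C'_{n,k}\subset C_{n,k}$ by
$$C'_{2,2}=C_{1,0}C_{1,2},\qquad C'_{2,6}=C_{1,2}C_{1,4},$$
$$C'_{n,3}=C_{1,0}C_{n-1,3}+\{C_{1,2},C_{n-1,2}\}\qquad(n=2,3).$$

\subsection{Lemma}\label{two}
{\it For $k=2,3,6$, the codimension of $C'_{2,k}$ in $C_{2,k}$ is at most $56,55,8$ respectively.}

\begin{proof}
For $k=6$ it is $28-20$. Let $k=2$ or $3$.

We first show that $C'_{2,k}$ contains every constituent ${\bf S}^\lambda$ of $C_{2,k}$ with at least
three rows. Such a constituent is generated by a vector which is alternating in the indices $6,7,8$.
This vector is the triangle $\Delta=(67)(78)(86)$ times a covariant of $\ell_1,\dots,\ell_5$. So it
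suffices to treat $\Delta h$, where $h$ is a graph on $\{1,\dots,5\}$ with $5-k$ edges and valences at
most 2.

If $k=3$, then $h$ is a quadratic form in the differences $(ij)$, and hence a combination of the
$(ij)^2$. By \eqref{jac}, $\Delta\cdot(ij)^2=\{(ij)(67),(ij)(78)\}$.

If $k=2$, the components of $\Delta h$ are paths and cycles. Those with an odd number of vertices are
either a triangle and a path (possibly a single vertex), or two triangles and two single vertices. If
$j$ is an end of an odd path, the identity $(67)=(6j)-(7j)$ joins $\Delta$ and that path into a path
with an even number of vertices, in both terms. Doing this once or twice, we reach graphs all of whose
components are even. They contain perfect matchings, and so lie in $C'_{2,2}$.

It remains to count the constituents ${\bf S}^{(8-r,r)}$, which have dimensions $1,7,20,28,14$ for
$r=0,\dots,4$. For a representation $E$ of $\Sg$ put $E^\flat=E\otimes_{\Sg}(\CC^2)^{\otimes8}$. By
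Schur-Weyl duality, this sends ${\bf S}^{(8-r,r)}$ to an irreducible representation of $GL_2$ of
dimension $9-2r$, and all other ${\bf S}^\lambda$ to zero. Elements of $C_{2,k}$ are multilinear in the
quadratics $\ell_i^2$. Replacing each $\ell_i^2$ by one of two quadratics $q_1,q_2$ identifies
$C_{2,k}^\flat$ with the covariants of $(q_1,q_2)$ of total degree 8 with values in $V_{2k}$.

Let $\mathcal G$ be the span of the three invariants $\langle q_i,q_j\rangle$, let $\mathcal P$ be the
span of the $q_iq_j$, and put $\delta=\{q_1,q_2\}$. The covariants of two quadratics form a free module
with basis $1,\delta$ over the polynomial ring generated by $\mathcal G,q_1,q_2$ \cite{GY}. Hence
$$C_{2,2}^\flat=\mathcal P\otimes\Sym^3\mathcal G,\qquad
C_{2,3}^\flat=\delta\,\mathcal P\otimes\Sym^2\mathcal G .$$
By the Clebsch-Gordan formula, the irreducible summands have dimensions $9,7,5,5,3,1$ and $7,5,3,3$. So
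the constituents with at most two rows have total dimension $90$ in $C_{2,2}$ and $83$ in $C_{2,3}$.

Up to constants, a simple edge $(ij)$ forming a component stands for $\{\ell_i^2,\ell_j^2\}$, and a
double edge for $\langle\ell_i^2,\ell_j^2\rangle$. Since $(12)(34)(56)^2(78)^2\in C'_{2,2}$, the space
$(C'_{2,2})^\flat$ contains $\delta^2\Sym^2\mathcal G$, whose summands have dimensions 5 and 1. Since
$(12)(34)(56)(78)^2\in C'_{2,3}$, the space $(C'_{2,3})^\flat$ contains $\delta^3\mathcal G$. The
codimensions are therefore at most $90-20-14=56$ and $83-28=55$.
\end{proof}

\subsection{Lemma}\label{three}
$C'_{3,3}=C_{3,3}$.

\begin{proof}
By Lemma \ref{balanced}, $C_{3,3}=C_{2,2}C_{1,1}$. The group $SL_2$ acts on $V_2$ through $SO_3$, and
its invariants in an even tensor power of $V_2$ are spanned by products of pairings \cite{We}. As
$V_4$ is a summand of $V_2\otimes V_2$, it follows that $C_{2,2}$ is spanned by the squares of
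matchings with three edges. By symmetry it is enough to show that $\mu^2\nu\equiv0$ modulo $C'_{3,3}$,
where $\mu=(12)(34)(56)$ and $\nu$ is any matching with three edges. We use two rules, the second of
which is \eqref{jac}.

\smallskip
(A) A graph in $C_{3,3}$ which contains a perfect matching is $\equiv0$.

(B) Let $\Gamma$ have 8 edges and valences at most 3. If a matching $f\subset\Gamma$ with two edges
covers all trivalent vertices, then $\Gamma\cdot\sum(v_i(\Gamma)-2v_i(f)-1)z_i\equiv0$.
\smallskip

Suppose that $\nu$ covers neither 7 nor 8. Put $\Gamma_0=(34)^2(56)^2\nu$. Then
$$\mu^2\nu=\Gamma_0\bigl((17)(18)+(27)(28)-(17)(28)-(27)(18)\bigr).$$
The first two terms are $\equiv0$ by (B), applied with $f=(34)(56)$ to $\Gamma_0\cdot(17)$ and
$\Gamma_0\cdot(27)$. The last two are $\equiv0$ by (A).

Suppose that $\nu$ covers just one of 7 and 8, say $\nu=(r7)f$. Let $s\le6$ be the vertex which $\nu$
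misses. Rule (B) for $\Gamma=\mu^2f$ gives
$$0\equiv\Gamma\cdot(z_r+z_s-z_7-z_8)=2\,\Gamma\cdot(r7)-\Gamma\cdot(rs)+\Gamma\cdot(78).$$
The last two terms are $\equiv0$ by the first case and by (A). So $\mu^2\nu\equiv0$.

Finally suppose that $\nu$ covers both. If it contains $(78)$, apply (A). Otherwise
$\nu=(ij)(r7)(s8)$. If $r'\le6$ is not covered, then $(r7)=(r'7)+(rr')$, and the second case allows us
to replace $r$ by $r'$. The same holds for $s$. In this way we can make $rs$ an edge of $\mu$ disjoint
from $ij$, and then (A) applies.
\end{proof}

\section{A projective model}

\subsection{}\label{list}
The covariants of the quartic $a$ are generated by two invariants $I,J$ of degrees $2,3$, by $a$
itself, by the Hessian $H\in V_4$ and by $T=\{a,H\}\in V_6$. The only relation is
$T^2=\gamma_1H^3+\gamma_2Ia^2H+\gamma_3Ja^3$, with non-zero constants $\gamma_i$ \cite{GY}. So the
covariants with values in $V_{2k}$ form a free $\CC[I,J]$-module $Q_k$, with basis the monomials
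$a^rH^sT^\epsilon$ such that $\epsilon\in\{0,1\}$ and $2r+2s+3\epsilon=k$. In particular $Q_1=0$. By
Schur's lemma the pairing gives an isomorphism
\begin{equation}\label{schur}
\bigoplus_{n,k}Q_k\otimes C_{n,k}\ \cong\ R,\qquad u\otimes c\mapsto\langle u,c\rangle .
\end{equation}
We consider the following elements of $R$:

\smallskip
(0) $I$ and $J$;

(1) $\langle u,c\rangle$, for $u$ a monomial in $Q_k$ and $c$ in a basis of $C_{1,k}$;

(2) $\langle u,c\rangle$, for $u=a,H,T,a^3,a^2H,aH^2$ and $c$ in a basis of a complement of $C'_{2,k}$
in $C_{2,k}$, where $u\in Q_k$.
\smallskip

\noindent
Table 1 counts the elements (1) on the left and (2) on the right. For the moment the numbers on the
right are only the upper bounds of Lemma \ref{two}. There are at most $2+64+191=257$ elements in all.

\begin{table}[h]
\[
\begin{array}{l|ccccccc|cccccc}
u&1&a&H&T&a^2&aH&H^2&a&H&T&a^3&a^2H&aH^2\\ \hline
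k&0&2&2&3&4&4&4&2&2&3&6&6&6\\
{\rm weight}&4&6&8&10&8&10&12&10&12&14&14&16&18\\
{\rm number}&14&20&20&7&1&1&1&56&56&55&8&8&8
\end{array}
\]
\caption{}
\end{table}

\subsection{Proposition}\label{upper}
{\it The elements {\rm (0), (1), (2)} generate $R$.}

\begin{proof}
Let $R'$ be the subalgebra which they generate. We prove $\langle Q_k,C_{n,k}\rangle\subset R'$ by
induction on $n$, and for fixed $n$ by induction on $k$. We may assume $n\ge2$, and it suffices to treat
a basis of $Q_k$.

By the Clebsch-Gordan formula, $\langle u',c'\rangle\langle u'',c''\rangle-\langle u'u'',c'c''\rangle$
lies in summands of \eqref{schur} with smaller $k$. So the induction hypothesis gives
\begin{equation}\label{prod}
\langle Q_{k'}Q_{k-k'},\ C_{n',k'}C_{n-n',k-k'}\rangle\subset R'\qquad(0<n'<n).
\end{equation}
Next, $\bigwedge^2V_4=V_6\oplus V_2$, and the first projection is the Jacobian. The $V_2$-component of
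$a\wedge H$ vanishes because $Q_1=0$. Hence for $f,g\in V_4$ the expression
$\langle a,f\rangle\langle H,g\rangle-\langle H,f\rangle\langle a,g\rangle$ is a fixed non-zero multiple
of $\langle T,\{f,g\}\rangle$. Together with \eqref{prod} this gives
\begin{equation}\label{Tpart}
\langle T,C'_{n,3}\rangle\subset R'\qquad(n=2,3).
\end{equation}

Let $n=2$. For $k=0,4,5,7,8$, every monomial of $Q_k$ factors according to
$k=0+0$, $2+2$, $2+3$, $3+4$, $4+4$, so Lemma \ref{balanced} and \eqref{prod} apply. For $k=6$ take the
basis $a^3,a^2H,aH^2,T^2$. The element $T^2$ is treated in the same way with $6=3+3$. The remaining
cases are those of (2), and they follow from \eqref{prod} and \eqref{Tpart}.

Let $n\ge3$ and $k\ne1$, and write $k=k_1+\dots+k_n$ as in Lemma \ref{balanced}. We have
$Q_k=Q_{k'}Q_{k-k'}$ whenever $k'$ is even, $0\le k'\le k$ and $k-k'\ne1$. So by \eqref{prod} it is
enough to find such a $k'$ which is the sum of some but not all of the $k_i$. If some $k_i$ is 0, take
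$k'=0$. If some $k_i$ is 2 or 4, take $k'=k_i$; the other terms are positive, so $k-k'\ge2$. Otherwise
all $k_i$ equal 1 or all equal 3. Then $k'=2k_1$ works unless $n=k=3$. In that case $Q_3$ has the basis
$T$, and we conclude by \eqref{Tpart} and Lemma \ref{three}.
\end{proof}

\subsection{}
Fix a quartic $a_0$ with distinct roots and with $I(a_0)J(a_0)\ne0$. Put $o=\Pi(a_0,0)\in\Spec R$, and
let $\bar o$ be its image in $\Mbar$. Both points are fixed by $\Sg$. All weights are even, and $J/I$ is
a unit of weight 2 near $o$. So near $o$ the variety $\Spec R$ is, equivariantly, the product of $\Mbar$
and $\CC^*$.

\subsection{Proposition}\label{lower}
{\it The cotangent space of $\Spec R$ at $o$ has dimension at least $257$, and it contains
${\bf S}^{(5,3)}$.}

\begin{proof}
The orbit of $a_0$ under $SL_2$ is closed, and its stabilizer $\Sigma$ is a quaternion group of order 8.
Hence restriction to $\{a_0\}\times Z$ maps $R$ onto $O=\CC[Z]^\Sigma$. The cotangent space is graded by
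$n$. Its part of degree 0 has the basis $dI,dJ$, and its parts of degrees 1 and 2 map onto $O_1$ and
$O_2/O_1^2$. The elements of $\Sigma$ other than $\pm1$ have trace 0 on $V_1$, so
$\dim O_1=2^8/4=64$. We show that $\dim O_2/O_1^2\ge191$.

Choose an orthonormal basis $\xi_1,\xi_2,\xi_3$ of $V_2$ in which $\Sigma$ is diagonal. An element of
$O_2$ is an invariant linear form on $V_2^{\otimes8}$, evaluated at
$\ell_1^2\otimes\dots\otimes\ell_8^2$. So the dual of $O_2$ has as a basis the words of length 8 in
$\xi_1,\xi_2,\xi_3$ in which each letter occurs an even number of times.

Let $\sigma\in\Sigma$ be an element of order 4 which fixes $\xi_3$. It has eigenvectors $\ell_\pm\in V_1$
with $\ell_\pm^2=\xi_1\pm\sqrt{-1}\,\xi_2$. Let $\epsilon_1,\dots,\epsilon_8$ be signs with product $-1$.
Then $\sigma$ multiplies $\bigotimes\ell_{\epsilon_j}$ by $-1$, so $O_1$ vanishes at this point. Thus
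$O_1^2$ annihilates
$$\bigotimes_j\,(\xi_1+\epsilon_j\sqrt{-1}\,\xi_2)=\sum_{S\subset\{1,\dots,8\}}
(\sqrt{-1})^{|S|}\epsilon_S\,\xi_S .$$
Here $\epsilon_S=\prod_{j\in S}\epsilon_j$, and the word $\xi_S$ has $\xi_2$ in the places $S$ and $\xi_1$
elsewhere. Multiply by a fixed $\epsilon_S$ with $|S|$ even, and sum over all the admissible signs. We
find that $O_1^2$ annihilates $\xi_S-\xi_{S^c}$, where $S^c$ is the complement.

These differences are 63 independent vectors involving both letters, together with
$\xi_1^{\otimes8}-\xi_2^{\otimes8}$. The three pairs of letters therefore give $3\cdot63+2=191$ independent
vectors in the dual of $O_2/O_1^2$. Finally, the $\xi_S-\xi_{S^c}$ with $|S|=4$ span the part of the
permutation representation on subsets of size 4 which is odd under complementation. This part is
${\bf S}^{(7,1)}\oplus{\bf S}^{(5,3)}$.
\end{proof}

\subsection{Theorem}\label{main}
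(i) {\it The ring $\calA$ is minimally generated by the elements of {\rm \ref{list}}. There are exactly
$257$ of them, and they embed $\Mbar$ in the space \eqref{wps}.}

(ii) {\it The tangent space of $\Mbar$ at $\bar o$ has dimension $256$. In particular $\Mbar$ does not embed
in a smooth variety of smaller dimension.}

(iii) {\it The closure of the image of $\calB$ is the locus where the $243$ generators of positive degree in
$a$ vanish. It is $P_1^8$, embedded in $\PP^{13}$ by the forms $F_\tau=\mu_\tau$.}

(iv) {\it With $n,r,s\ge0$ and $\epsilon\in\{0,1\}$ in the sum, the Hilbert series of $\calA$ is}
$$\frac{\sum c(n,2r+2s+3\epsilon)\,t^{4n+2r+4s+6\epsilon}}{(1-t^4)(1-t^6)}
=1+15t^4+21t^6+127t^8+323t^{10}+\cdots .$$

\begin{proof}
The differentials of any set of generators span the cotangent space at $o$. So Propositions \ref{upper}
and \ref{lower} show that this space has dimension 257, that the bounds in Table 1 are attained, and that
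no smaller set generates. This proves (i) and (ii). By \cite[\S3]{Kon} the periods of the surfaces with
$a=0$ are dense in the image of $\calB$. The ideal of this locus is $\bigoplus_{m>0}R_{m,*}$, and the
quotient is $R_{0,*}$. This gives (iii). Part (iv) follows from \eqref{schur}.
\end{proof}

\section{Generators from additive lifts}

\subsection{Theorem}\label{fail}
{\it Let $\calA'\subset\calA$ be generated by the holomorphic additive lifts of all weights. Then the
rational map from $\Mbar$ to $\Proj\calA'$ is not an embedding near $\bar o$. In particular
$\calA'\ne\calA$.}

\begin{proof}
The permutation representations on the three orbits in $N^*/N$ have only the constituents
${\bf S}^{(8)},{\bf S}^{(7,1)},{\bf S}^{(6,2)},{\bf S}^{(4,4)}$. Since the lift is equivariant, the same is
true of the span of the differentials at $o$ of all holomorphic lifts. This span contains $d(f/g)$ for all
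$f,g\in\calA'$ with $g(o)\ne0$. By Proposition \ref{lower}, the cotangent space of $\Mbar$ at $\bar o$
contains ${\bf S}^{(5,3)}$, so it is not spanned by such differentials.
\end{proof}

\subsection{Fourier-Jacobi expansions}\label{FJ}
The indefinite 2-elementary lattices $N$ and $U^{\oplus2}\oplus K$ have the same signature and discriminant
form, so they are isomorphic. Fix an isomorphism. It determines a boundary curve of $\Mbar$ and
Fourier-Jacobi expansions $f=\sum\phi_r(f)\zeta^r$ along it, with abelian variable
$\mathfrak z\in K\otimes\CC$. The least $r$ with $\phi_r(f)\ne0$ defines a valuation $\ord f$.

We use the following consequences of \cite[Theorem 14.3]{Bor} (see \cite[\S3]{WW}). A lift of weight $w$ has
$\ord\ge0$, and its coefficient $\phi_1$ is the Jacobi form whose theta decomposition is the input. If the
input is holomorphic, then $\phi_0$ is $c_0(0)$ times an Eisenstein series. In general, up to a summand
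independent of $\mathfrak z$, the coefficient $\phi_0$ is a non-zero constant times
\begin{equation}\label{wp}
\sum_{0\ne\lambda\in K^*}c_\lambda(\lambda^2/2)\,\wp^{(w-2)}(\lambda\cdot\mathfrak z).
\end{equation}
As in \cite{WW}, we shall recognize generators by their leading terms.

By \eqref{sing} there is a constant $\kappa$ such that $P'_{ij}=P_{ij}^2-\kappa P^{(4)}_{ij}$ has at most
a double pole along $\calD_{ij}$. Hence the following forms are holomorphic:
\begin{equation}\label{products}
F_\tau^2\prod_{ij\in\tau}X_{ij},\qquad X_{ij}\in\{1,\ P_{ij},\ P'_{ij}\}.
\end{equation}

\subsection{Theorem}\label{lifts}
{\it The ring $\calA$ is generated by $66$ holomorphic additive lifts and $191$ of the forms
\eqref{products}.}

\begin{proof}
Call the non-zero component of lowest degree $n$ of a form its {\it initial term}. Since $n$ is bounded in each
weight, a set of forms generates $R$ if their initial terms do. By Theorem \ref{main}, $R$ needs $2$, $64$, $191$
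generators in degrees $n=0,1,2$ and no others. So it suffices to prove two claims: initial terms of
holomorphic lifts include $I,J$ and span $R_{*,1}$, and the initial terms of \eqref{products} span $R_{*,2}$
over $\CC[I,J]$.

The input of $F_\tau$ is odd under a transposition, so it has $c_0(0)=0$, and $\ord F_\tau=1$. Also
$\ord P_{ij}\ge0$. By Corollary \ref{inverse}, $\ord\ge n$ on $R_{*,n}$. Thus the homomorphism $\phi_0$ on $R$
factors through $\CC[I,J]$. Being the restriction to a curve, it has an image of Krull dimension 2. So its kernel
is exactly $\bigoplus_{n\ge1}R_{*,n}$.

The ring of modular forms for $\Gamma(2)$ is free over that for $SL_2(\ZZ)$. A basis consists of the trivial
representation in weight 0, the 2-dimensional one in weights 2 and 4, and the sign in weight 6. By \ref{borch},
the lifts of holomorphic inputs have the Hilbert series
$$\frac{15t^4+21t^6+21t^8+7t^{10}}{(1-t^4)(1-t^6)} .$$
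In particular they fill $\calA_4$ and $\calA_6$, which contain $I$ and $J$. The condition $c_0(0)=0$ has
codimension at most 1 in each weight. A non-zero lift satisfying it has $\ord=1$, so its initial term lies in
$R_{*,1}$. Subtracting $t^4/(1-t^2)$ from the series above leaves
$$\frac{14t^4+20t^6+21t^8+8t^{10}+t^{12}}{(1-t^4)(1-t^6)},$$
which is the Hilbert series of $R_{*,1}$. This proves the first claim.

Since $V_2\otimes V_2=V_0\oplus V_2\oplus V_4$, the invariants of $a,\ell_i^2,\ell_j^2$ which are bilinear in the
last two arguments have the $\CC[I,J]$-basis
\begin{equation}\label{bil}
[ij]^2,\qquad\langle a,\ell_i^2\ell_j^2\rangle,\qquad\langle H,\ell_i^2\ell_j^2\rangle .
\end{equation}
Regard $a$ as a traceless symmetric tensor on $V_2$. The first fundamental theorem for $O_3$ shows that $R_{*,2}$ is
spanned over $\CC[I,J]$ by the products of such invariants over the four pairs of a tableau.

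The argument of Theorem \ref{cross} shows that $[ij]^2P'_{ij}$ is a polynomial, and that
$$P'_{ij}=\gamma\,\langle H,\ell_i^2\ell_j^2\rangle/[ij]^2+\gamma'I+P'',$$
where $\gamma,\gamma'$ are constants and $F_\tau^2P''\in R_{0,3}$ for $ij\in\tau$. Thus $\ord P''\ge1$. If $\gamma$
were zero, $\phi_0(P'_{ij})$ would be independent of $\mathfrak z$. Now a non-isotropic class of $K^*/K$ contains
exactly four vectors $\pm\lambda_1,\pm\lambda_2$ of norm $-1$, and the $s_r=\lambda_r\cdot\mathfrak z$ are independent
variables. By \eqref{wp}, $\partial_{s_1}\partial_{s_2}\phi_0(P'_{ij})$ is a non-zero multiple of
$\wp'(s_1)\wp'(s_2)$. Hence $\gamma\ne0$. So the initial terms of $[ij]^2$, $[ij]^2P_{ij}$ and $[ij]^2P'_{ij}$ span
the same $\CC[I,J]$-module as \eqref{bil}, and the second claim follows.
\end{proof}

\subsection{Remark}
Taking $\Sg$-invariants in Theorem \ref{iso} identifies the ring of automorphic forms for the full group $O(N)$ with
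the ring of joint invariants of a binary quartic and a binary octic.

\subsection{Remark}
The relations among the 257 generators are the identities among the explicit polynomials of \ref{list}. Those
which involve only the $F_\tau$ are generated by 14 quadrics \cite{FS}. We have not determined a minimal set of
relations for the whole ring.

\end{document}
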